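\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Du}{{\mathbb D}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pra}{\operatorname{p-a}}
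\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{exs}{Examples}

\title{Constant families of $t$-structures beyond the Noetherian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $S$ be schemes of finite type over a field $k$. Polishchuk constructed a ``constant'' $t$-structure on $D(X\times S)$ from any bounded $t$-structure on $D(X)$ that is a tilt of a Noetherian one. We replace this hypothesis by a necessary and sufficient one. The constant $t$-structure exists over a base of dimension $r$ if and only if it exists over the field $k(t_1,\ldots,t_r)$, and if and only if the heart is coherent over $k[t_1,\ldots,t_r]$. For uncountable $k$ this holds for all $r$ and every countably generated bounded $t$-structure, with no chain condition on the heart. It also holds for some $t$-structures on a rational surface that are arbitrarily far from Noetherian ones. On the other hand, there is a $t$-structure on $D(\P^n)$ whose constant family exists exactly when $\dim S\le n-2$. When the criterion fails for $r$, no $t$-structure on $D(X\times\A^{r+1})$ is compatible with both the pull-back and the restriction to a fiber.
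\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Let $\CC$ be the heart of a bounded $t$-structure on $D(X)$, the bounded derived category of coherent sheaves on $X$. To work with families of objects of $\CC$ over a base $S$ one needs a matching $t$-structure on $D(X\times S)$. Such {\it constant} $t$-structures were introduced by Abramovich and Polishchuk \cite{AP} for Noetherian $\CC$ and smooth varieties. Polishchuk \cite[Theorem 3.3.6]{P} constructed them for all $X$ and $S$ of finite type over a field $k$, provided the given $t$-structure is {\it close to Noetherian}, i.e., is obtained by one tilt from a $t$-structure with Noetherian heart. Bayer, Lahoz, Macr\`\i, Nuer, Perry and Stellari \cite[Theorem 5.7]{BLMNPS} proved a relative version, with the same hypothesis imposed locally on the base. We know of no general existence theorem without a hypothesis of this kind, and of no earlier example on $D(X)$ showing that one is needed.

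The purpose of this paper is to find the exact range of validity of Polishchuk's theorem. Call $\CC$ {\it $r$-coherent} if every morphism $A[t_1,\ldots,t_r]\to B[t_1,\ldots,t_r]$ of polynomial modules, with $A,B\in\CC$, has finitely generated kernel. We prove that the constant $t$-structure exists over a scheme $S$ of dimension $r$ if and only if $\CC$ is $r$-coherent, and that this can be tested over the single field $k(t_1,\ldots,t_r)$ (see Theorem \ref{main-thm}). In particular, existence depends only on the abstract category $\CC$ and on $\dim S$. The main new tool is the passage from the field of rational functions to the polynomial ring (Theorem \ref{generic-thm}).

The criterion gives new existence theorems, valid over all bases. First, if $k$ is uncountable then constant families exist for every bounded $t$-structure generated by countably many objects (see Theorem \ref{count-thm}). This class contains all Noetherian $t$-structures, and all bounded $t$-structures whose aisle is the union of a sequence of Noetherian aisles. The same theorem characterizes, in terms of $D(X)$ alone, the $t$-structures that have constant families over all bases. Second, over any field it is enough that $\CC$ have a Serre subcategory $\NN$ with $\NN$ and $\CC/\NN$ Noetherian (see Theorem \ref{layers-thm}). Third, on Krah's rational surface \cite{Kr} there are $t$-structures that have constant families over all bases and are arbitrarily far from every Noetherian $t$-structure (see Theorem \ref{far-thm}).

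One might hope that no hypothesis is needed at all. This is false. For every perverse coherent $t$-structure we find the bases over which the constant $t$-structure exists (see Theorem \ref{perv-thm}). For $n\ge2$, two tilts of the standard $t$-structure on $D(\P^n)$ already give an example in which these are exactly the bases of dimension $\le n-2$. Changing the construction does not help. If $D(X\times\A^{r+1})$ has any $t$-structure for which the pull-back from $X$ and the restriction to $X\times 0$ are right $t$-exact, then $\CC$ is $r$-coherent (see Theorem \ref{weak-thm}).

Several ingredients are not new. The use of $t$-structures on unbounded derived categories comes from \cite{P}. The description of hearts by modules appears in \cite[Proposition 3.3.7]{P} and in \cite{HL}, which builds on \cite{AZ}. The link between restricting a $t$-structure and local coherence of its heart is studied in \cite{S}, and its relation to stable coherence of rings in \cite[sec.~3]{AGH}. Our Proposition \ref{affine-prop} is a variant of these results. Other borrowed ideas are credited where they are used.

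\medskip

\noindent{\it Notation}. The schemes $X$ and $S$ are of finite type over a field $k$, and $k$-algebras are commutative. We write $X_R=X\times\Spec R$, and $p$ always denotes the projection to $X$. Functors between derived categories are derived. We denote by $D_{qc}(X)$ the unbounded derived category of quasicoherent sheaves; colimits in it are homotopy colimits in the usual enhancement. The subscript $st$ refers to the standard $t$-structure.

Bounded $t$-structures are the ones called nondegenerate in \cite{P}. The {\it aisle} of a $t$-structure is $D^{\le0}$. For a set $\GG$ of objects of $D_{qc}(X)$, let $\pra[[\GG]]$ be its closure under $[1]$, extensions and coproducts. This is an aisle by \cite[Theorem A.1]{AJS}, so it is closed under colimits and direct summands. A $t$-structure on $D(X\times S)$ is {\it local over $S$} if for every open $U\sub S$ the restriction to $D(X\times U)$ is $t$-exact for some $t$-structure on $D(X\times U)$.

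\section{Abelian categories that are coherent over polynomial rings}

\subsection{Preliminary remarks on modules}

Let $\CC$ be an essentially small $k$-linear abelian category. Then $\Ind\CC$ is a Grothendieck category, and $\CC$ is its subcategory of finitely presented objects. An exact functor $\CC\to\CC'$ extends to an exact functor $\Ind\CC\to\Ind\CC'$ commuting with colimits.

For a $k$-algebra $R$, let $\Mod_R(\CC)$ be the Grothendieck category of objects $M\in\Ind\CC$ equipped with a $k$-algebra homomorphism $R\to\End(M)$ (see \cite{AZ}). We call the modules $A_R=A\otimes_kR$ with $A\in\CC$ {\it free}. They are finitely presented generators of $\Mod_R(\CC)$, and
$$\Hom(A_R,B_R)=\Hom(A,B)\otimes_kR.$$

\begin{defi}
We say that $\CC$ is {\it coherent over $R$} if every morphism of free modules $A_R\to B_R$ has finitely generated kernel. We say that $\CC$ is {\it $r$-coherent} if it is coherent over $k[t_1,\ldots,t_r]$, and {\it stably coherent} if it is $r$-coherent for all $r$.
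\end{defi}

Coherence over $R$ means that $\Mod_R(\CC)$ is locally coherent. In this case the category $\CC_R$ of finitely presented modules is closed under kernels, cokernels and extensions, and $\Mod_R(\CC)=\Ind\CC_R$.

A module over $k[t_1,\ldots,t_r]$ is just an object with $r$ commuting endomorphisms. Hence $r$-coherence does not depend on the ground field or on the linear structure.

\begin{lem}\label{ring-lem}
(i) If $\CC$ is coherent over $R$ then it is coherent over every localization of $R$, and over every $R$-algebra that is finitely presented as an $R$-module.

\noindent (ii) Let $R'$ be an $R$-algebra that is a nonzero free $R$-module. If $\CC$ is coherent over $R'$ then it is coherent over $R$.

\noindent (iii) Let $\CC$ be coherent over $R$. Then $\CC_R$ is coherent over a $k$-algebra $R'$ iff $\CC$ is coherent over $R\otimes_kR'$. If $R$ is a field and $R'$ is an $R$-algebra, then the $R$-linear category $\CC_R$ is coherent over $R'$ iff $\CC$ is coherent over $R'$.
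\end{lem}

\begin{proof}
(i) For a localization, clear denominators and use exactness. If $R'$ is a finitely presented $R$-module then free $R'$-modules are finitely presented over $R$. So the kernels in question are finitely generated already over $R$.

(ii) Let $M$ be the kernel of a morphism of free $R$-modules. The module $M\otimes_RR'$ is finitely generated, so it equals $N\otimes_RR'$ for a finitely generated $N\sub M$. Then $(M/N)\otimes_RR'=0$, so $M=N$.

(iii) In both cases the two categories of modules coincide.
\end{proof}

\begin{lem}\label{perm-lem}
(i) If $\Phi:\CC\to\CC'$ is a faithful exact functor and $\CC'$ is $r$-coherent, then $\CC$ is $r$-coherent.

\noindent (ii) Serre quotients and finite products of $r$-coherent categories are $r$-coherent.
\end{lem}

\begin{proof}
(i) The extension of $\Phi$ to ind-objects has zero kernel. Indeed, an ind-object $(A_i)$ vanishes iff for every $i$ some transition map $A_i\to A_j$ vanishes. Now let $M$ be the kernel of a morphism of free modules. Since $\Phi(M)$ is finitely generated, $\Phi(M/N)=0$ for some finitely generated $N\sub M$. Hence $M=N$.

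(ii) A morphism of free modules over a Serre quotient has finitely many coefficients $A\to B$. After replacing $A$ by a subobject and $B$ by a quotient, all of them lift to $\CC$. The quotient functor sends the kernel of the lift to the kernel of the given morphism, and it preserves finite generation. The case of products is clear.
\end{proof}

\subsection{Passing to the generic point}\label{generic-sec}

Let $f:A[t]\to B[t]$ be a morphism of free $k[t]$-modules. Set
$$M=\ker f,\qquad M_n=M\cap(A\oplus At\oplus\ldots\oplus At^n).$$
Each $M_n$ is the kernel of a morphism in $\CC$, so $M_n\in\CC$. Thus $M$ is finitely generated iff it is generated by some $M_d$. The next lemma should be compared with Glaz's study \cite{G} of coherence for the localization of $R[t]$ at monic polynomials.

\begin{lem}\label{one-lem}
If $M\otimes_{k[t]}k(t)$ is finitely generated then so is $M$.
\end{lem}

\begin{proof}
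Choose $d$ such that $M_d$ generates $M\otimes_{k[t]}k(t)$. Set $N_l=\sum_{i=0}^lt^iM_d\sub M_{d+l}$ and $N=\cup_lN_l$. For $l\ge1$, the modular law and the inclusion $tM_{d-1}\sub M_d$ give
$$N_l\cap M_{d+l-1}=N_{l-1}+t^lM_{d-1}=N_{l-1}.$$
It follows that $N\cap M_{d+l}=N_l$ for all $l\ge0$.

Let $L_n\sub A$ be the image of $M_n$ under the map taking the coefficient of $t^n$. Fix $n>d$. Since $(M/N)\otimes_{k[t]}k(t)=0$ and $M_n\in\CC$, there is a monic polynomial $g$, say of degree $e$, such that
$$gM_n\sub N\cap M_{n+e}=N_{n+e-d}.$$
Taking the coefficients of $t^{n+e}$ we get $L_n\sub L_d$. Therefore $M_n=t^{n-d}M_d+M_{n-1}$, and by induction $M=N$.
\end{proof}

\begin{thm}\label{generic-thm}
Let $R\neq0$ be a finitely generated $k$-algebra of dimension $r$. The following conditions are equivalent:

\noindent (a) $\CC$ is coherent over $R$;

\noindent (b) $\CC$ is coherent over $k(t_1,\ldots,t_r)$;

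\noindent (c) $\CC$ is $r$-coherent.

\noindent They imply that $\CC$ is $r'$-coherent for all $r'\le r$.
\end{thm}

\begin{proof}
Choose a Noether normalization $k[t_1,\ldots,t_r]\sub R$. Lemma \ref{ring-lem}(i) gives (c)$\Rightarrow$(a) and the last assertion. Inverting the nonzero polynomials turns $R$ into a nonzero algebra over $k(t_1,\ldots,t_r)$, so (a)$\Rightarrow$(b) by Lemma \ref{ring-lem}(i),(ii).

We prove (b)$\Rightarrow$(c) for all $\CC$ by induction on $r$, using Lemma \ref{ring-lem}(ii),(iii) repeatedly. The case $r=0$ is trivial. For $r\ge1$ set $K=k(t_1,\ldots,t_{r-1})$. By (b), $\CC$ is coherent over $K$, and the $K$-linear category $\CC_K$ is coherent over $K(t_r)$. By Lemma \ref{one-lem}, $\CC_K$ is coherent over $K[t_r]$. Thus $\CC$ is coherent over $k[t_r]\otimes_kK$.

It follows that $\CC$ is coherent over $k[t_r]$, and that the $k$-linear category $\CC_{k[t_r]}$ is coherent over $K$. By the induction assumption $\CC_{k[t_r]}$ is $(r-1)$-coherent, which gives (c).
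\end{proof}

\begin{cor}\label{field-cor}
(i) If $\CC$ is coherent over a field of infinite transcendence degree over $k$, then $\CC$ is stably coherent.

\noindent (ii) If $\CC$ is stably coherent then it is coherent over every field $K\supset k$, and $\CC_K$ is stably coherent.
\end{cor}

\begin{proof}
Part (i) follows from Lemma \ref{ring-lem}(ii) and the theorem. For (ii), a morphism of free modules over $K[t_1,\ldots,t_r]$ is defined over $K'[t_1,\ldots,t_r]$ for a finitely generated extension $K'\sub K$ of $k$. The latter ring is a localization of a finitely generated $k$-algebra, so the kernel over it is finitely generated. Extension of scalars from $K'$ to $K$ preserves kernels.
\end{proof}

\subsection{Extensions of Noetherian categories}

Hilbert's basis theorem holds in our setting, with the usual proof (cf.\ \cite{AZ}). Namely, if $A\in\CC$ is Noetherian and $R$ is a localization of a finitely generated $k$-algebra, then $A_R$ is a Noetherian module. In particular, Noetherian categories are stably coherent. Theorem \ref{generic-thm} lets us go one step further.

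\begin{thm}\label{layers-thm}
Assume that $\CC$ has a Serre subcategory $\NN$ such that $\NN$ and $\CC/\NN$ are Noetherian. Then $\CC$ is stably coherent.
\end{thm}

\begin{proof}
Write $V\mapsto\ov V$ for the functor $\Ind\CC\to\Ind(\CC/\NN)$. We will use the following fact.

\smallskip
\noindent $(*)$ If $Z\in\CC$ and $V\sub Z$ is a subobject in $\Ind\CC$ with $\ov V=\ov Z$, then $V\in\CC$ and $Z/V\in\NN$.
\smallskip

\noindent Indeed, $V$ is a directed union of subobjects $V'\in\CC$, and $\ov{V'}=\ov Z$ for one of them. Then $Z/V'$ lies in $\NN$, so it is Noetherian and $V/V'\in\NN$.

First we show that $\CC$ is $1$-coherent. Let $f$ and $M$ be as in section \ref{generic-sec}, and let $Q=\coker f$. For a monic irreducible $\pi\in k[t]$ let $Q[\pi]$ be the kernel of $\pi$ on $Q$. There are infinitely many such $\pi$, and the sum of the $Q[\pi]$ is direct. Since $\ov Q$ is a Noetherian module, $\ov{Q[\pi]}=0$ for some $\pi$. The snake lemma gives an exact sequence
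$$0\to M/\pi M\to Z\to Q[\pi]\to0,$$
where $Z\in\CC$ is the kernel of $A[t]/\pi\to B[t]/\pi$. By $(*)$ we have $M/\pi M\in\CC$, so $M=M_d+\pi M$ for some $d$. For $n>d$ this gives $M_n=M_d+\pi M_{n-\deg\pi}$. Hence $M_d$ generates $M$.

In particular, $\CC$ is coherent over $K=k(t)$. We claim that $\CC_K$ again satisfies the assumption of the theorem. Let $\NN'$ be the kernel of the exact functor $\CC_K\to(\CC/\NN)_K$. Since the target is Noetherian, so is $\CC_K/\NN'$. An object $E\in\NN'$ is generated by the image of a morphism $A\to E$ in $\Ind\CC$ with $A\in\CC$. By $(*)$ this image is an object $I\in\NN$. So $E$ is a quotient of $I_K$ and is Noetherian. This proves the claim.

By induction, $\CC$ is coherent over $k(t_1,\ldots,t_r)$ for all $r$. It remains to apply Theorem \ref{generic-thm}.
\end{proof}

\section{Existence of constant families}

Throughout this section we fix a bounded $t$-structure $(D^{\le0}(X),D^{\ge0}(X))$ on $D(X)$, with heart $\CC$.

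\subsection{Affine bases}\label{affine-sec}

Let $R$ be a Noetherian $k$-algebra. We equip $D_{qc}(X_R)$ with the $t$-structure such that
$$D^{\le0}_{qc}(X_R)=\pra[[p^*D^{\le0}(X)]].$$
Then $D_{qc}^{\ge1}(X_R)$ is the right orthogonal of $p^*D^{\le0}(X)$. We write $\tau^{\le n}$, $\tau^{\ge n}$ and $H^n$ for the truncation and cohomology functors of this $t$-structure.

For $R=k$, the inclusion $D(X)\to D_{qc}(X)$ is $t$-exact. In general, $p_*$ is left $t$-exact by adjunction. It is right $t$-exact because it commutes with coproducts and $p_*p^*F=F\otimes_kR$. Since $p_*$ has zero kernel, we get
\begin{equation}\label{qc-eq}
D_{qc}^{[a,b]}(X_R)=\{F\ |\ p_*F\in D_{qc}^{[a,b]}(X)\}.
\end{equation}
All this is as in \cite[sec.~2.1]{P}. Part (i) of the next lemma is a form of the fact that bounded $t$-structures on $D(X)$ are at finite distance from each other (cf.\ \cite{N}).

\begin{lem}\label{qc-lem}
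(i) There is $N$ such that $D_{qc}^{\le0}(X_R)\sub D_{st}^{\le N}$ and $D_{qc}^{\ge0}(X_R)\sub D_{st}^{\ge-N}$. The two $t$-structures have the same bounded objects.

\noindent (ii) For $F\in D(X_R)$, the functor $\Hom(F,-)$ commutes with filtered colimits of objects of $D_{qc}^{\ge0}(X_R)$. The truncation functors commute with filtered colimits.

\noindent (iii) The functor $p^*$ is $t$-exact, and $p_*$ identifies the heart of $D_{qc}(X_R)$ with $\Mod_R(\CC)$. For $A\in\CC$, the object $p^*A$ corresponds to $A_R$.
\end{lem}

\begin{proof}
(i) By \eqref{qc-eq} we may assume $R=k$. Let $G$ be a perfect generator of $D_{qc}(X)$. By \cite[Theorem 3.2]{N}, there is $c$ such that the vanishing of $\Hom(G,F[i])$ for all $i<0$ implies $F\in D_{st}^{\ge-c}$. We have $G\in D^{\le m}(X)$ for some $m$, so $D_{qc}^{\ge0}(X)\sub D_{st}^{\ge-c-m}$.

Now apply this to the bounded $t$-structure $(\Du D^{\ge0}(X),\Du D^{\le0}(X))$, where $\Du$ is Grothendieck duality. Since the dualizing complex has finite injective dimension, we obtain $D^{\le0}(X)\sub D_{st}^{\le N}$ for some $N$. Hence $D_{qc}^{\le0}(X)\sub D_{st}^{\le N}$. Passing to orthogonals gives bounds in the opposite direction.

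(ii) A bounded coherent complex on a Noetherian scheme can be approximated by perfect complexes. So $\Hom(F,-)$ commutes with filtered colimits in $D_{st}^{\ge-N}$, and the first assertion follows from (i). Applying it to $F\in p^*D^{\le-1}(X)$, we see that $D_{qc}^{\ge0}(X_R)$ is closed under filtered colimits. The aisle is also closed under them, which gives the second assertion.

(iii) Let first $R=k$. By (ii), the natural functor from $\Ind\CC$ to the heart is fully faithful. By (i), an object $M$ of the heart is represented by a bounded complex of quasicoherent sheaves. This complex is the directed union of its coherent subcomplexes $E_\alpha$. So $M=\varinjlim H^0E_\alpha$ lies in $\Ind\CC$.

For general $R$, the $t$-exactness of $p^*$ follows from \eqref{qc-eq}, (ii) and the formula $p_*p^*F=F\otimes_kR$. On the hearts, $p_*$ is an exact faithful right adjoint of $p^*$, and the associated monad is $-\otimes_kR$. So the assertion follows from Beck's monadicity theorem.
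\end{proof}

Let $g:X_{R'}\to X_R$ come from a homomorphism $R\to R'$. By \eqref{qc-eq} the functor $g_*$ is $t$-exact, and on the hearts it is the restriction of scalars. Hence $g^*$ is right $t$-exact, and $H^0g^*M=M\otimes_RR'$ for $M$ in the heart. If $R'$ is flat over $R$ then $g^*$ is $t$-exact. Indeed, by Lazard's theorem $g_*g^*F$ is then a filtered colimit of finite sums of copies of $F$.

\begin{prop}\label{affine-prop}
The above $t$-structure on $D_{qc}(X_R)$ restricts to $D(X_R)$ iff $\CC$ is coherent over $R$. In this case the restriction is bounded and its heart is $\CC_R$.
\end{prop}

\begin{proof}
Suppose that the $t$-structure restricts. Then the kernel of a morphism $A_R\to B_R$ lies in $D(X_R)$. By Lemma \ref{qc-lem}(ii) it is a finitely presented module.

Conversely, let $\CC$ be coherent over $R$. Objects of $D(X_R)$ are bounded by Lemma \ref{qc-lem}(i). So it is enough to show that $\CC_R\sub D(X_R)$, and that $H^iF\in\CC_R$ for all $F\in D(X_R)$.

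Let $M=M^{(0)}\in\CC_R$. Choose exact sequences
$$0\to M^{(j+1)}\to p^*A_j\to M^{(j)}\to0$$
in $\CC_R$ with $A_j\in\CC$. The composition $M\to M^{(l)}[l]$ of the connecting morphisms has its cone in $D(X_R)$, and $M^{(l)}[l]\in D_{st}^{\le N-l}$. Taking $l$ large, we see that every cohomology sheaf of $M$ is coherent. Since $M$ is bounded, $M\in D(X_R)$.

Next let $F\in D(X_R)\cap D_{qc}^{\le0}(X_R)$. Write $p_*F$ as a filtered colimit of objects $E_\alpha\in D(X)$, and set $A_\alpha=\tau^{\le0}E_\alpha$. By adjunction we have morphisms $p^*A_\alpha\to F$. The images $I_\alpha\sub H^0F$ of $H^0p^*A_\alpha$ form a directed family with union $H^0F$. By Lemma \ref{qc-lem}(ii), the morphism $F\to H^0F$ factors through some $I_\alpha$. Then $I_\alpha=H^0F$, so the cone of $p^*A_\alpha\to F$ lies in $D(X_R)\cap D_{qc}^{\le-1}(X_R)$.

Iterating this, for any $F\in D(X_R)$ and any $l$ we find a morphism $F'\to F$ with cone in $D_{qc}^{\le-l}(X_R)$, where $F'$ lies in the triangulated subcategory generated by $p^*D(X)$. All $H^iF'$ lie in $\CC_R$, because $\CC_R$ is closed under kernels, cokernels and extensions. Since $l$ is arbitrary, the same holds for $F$.
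\end{proof}

\subsection{The criterion}

Following \cite[Theorem 3.3.6]{P}, let $D^{[a,b]}(X\times S)$ consist of the objects $F\in D(X\times S)$ such that
\begin{equation}\label{const-eq}
p_*(F|_{X\times U})\in D_{qc}^{[a,b]}(X)\quad\text{for all open affine }U\sub S.
\end{equation}
We say that {\it the constant $t$-structure exists over $S$} if these subcategories form a $t$-structure on $D(X\times S)$.

\begin{thm}\label{main-thm}
Let $\CC$ be the heart of an arbitrary bounded $t$-structure on $D(X)$, and let $S\neq\emptyset$ be a scheme of finite type over $k$, of dimension $r$.

\noindent (i) The following conditions are equivalent:

(a) the constant $t$-structure exists over $S$;

(b) it exists over every scheme of finite type of dimension $\le r$;

(c) for $K=k(t_1,\ldots,t_r)$, the $t$-structure on $D_{qc}(X_K)$ restricts to $D(X_K)$;

(d) $\CC$ is $r$-coherent.

\noindent (ii) Under these conditions the constant $t$-structure is bounded and local over $S$, and $p^*$ is $t$-exact. It suffices to check \eqref{const-eq} on one open affine covering. If $S=\Spec R$ then the heart is $\CC_R$.

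\noindent (iii) Assume in addition that $S$ is projective, with an ample line bundle $L$. Write $F(n)$ for the twist of $F$ by $L^n$. Then $F\in D^{[a,b]}(X\times S)$ iff $p_*(F(n))\in D^{[a,b]}(X)$ for all $n\gg0$.
\end{thm}

\begin{proof}
(i), (ii). Conditions (c) and (d) are equivalent by Proposition \ref{affine-prop} and Theorem \ref{generic-thm}. Clearly (b) implies (a).

Assume (a), and let $U=\Spec R\sub S$ be an open affine subset of dimension $r$. Every object of $D(X\times U)$ extends to an object of $D(X\times S)$ by \cite[Lemma 2.3.1]{P}. Restrict the truncation triangle of such an extension to $X\times U$. By \eqref{qc-eq}, the result is a truncation triangle in $D_{qc}(X_R)$. So the $t$-structure restricts to $D(X_R)$, and (d) follows from Proposition \ref{affine-prop} and Theorem \ref{generic-thm}.

Assume (d), and let $S$ now be any scheme of dimension $\le r$. The same two results give a bounded $t$-structure on $D(X\times U)$ for each open affine $U\sub S$. It is local over $U$, as is every bounded $t$-structure over an affine base \cite[Corollary 2.3.3]{P}. Restriction to a smaller open affine subset is $t$-exact by flatness. Hence these $t$-structures agree over intersections.

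By \cite[Lemma 2.3.4]{P}, the $t$-structures for a finite affine covering glue to a $t$-structure on $D(X\times S)$, local over $S$. For a local $t$-structure, membership in $D^{[a,b]}$ can be checked locally on $S$. So the glued $t$-structure is bounded and is given by \eqref{const-eq}, which can be tested on any affine covering. This proves (b). The rest of (ii) follows from Lemma \ref{qc-lem}(iii) and Proposition \ref{affine-prop}.

(iii) Choose sections $s_1,\ldots,s_m$ of some $L^e$, $e>0$, whose nonvanishing loci $U_j$ are affine and cover $S$. Twisting by $L$ is $t$-exact by locality. The \v Cech resolution shows that
\begin{equation}\label{cech-eq}
p_*D^{[a,b]}(X\times S)\sub D^{[a,b+m]}(X).
\end{equation}

Let $F\in D^{\le0}(X\times S)$ and $A_n=\tau^{\le0}p_*(F(en))$. The object $p_*(F|_{X\times U_j})$ is the colimit of the $p_*(F(en))$ along $s_j$, and the module $H^0(F|_{X\times U_j})$ is finitely generated. Hence for large $n$ the morphism $p^*A_n(-en)\to F$ is surjective on $H^0$. Its cone then lies in $D^{\le-1}(X\times S)$.

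Repeating this $m$ times, we write $F$ as an iterated extension of an object of $D^{\le-m}(X\times S)$ and of objects $p^*A(-l)$ with $A\in D^{\le0}(X)$. By \eqref{cech-eq} and Serre vanishing on $S$, we get $p_*(F(n))\in D^{\le0}(X)$ for $n\gg0$. Together with \eqref{cech-eq} this proves the ``only if'' part.

For the converse, apply the ``only if'' part to the truncations of $F$. It remains to note that an object $G$ with $p_*(G(n))=0$ for all $n\gg0$ is zero (cf.\ \cite[Lemma 1.1.1]{P}).
\end{proof}

By this theorem and \cite[Theorem 3.3.6]{P}, the heart of a close to Noetherian bounded $t$-structure is stably coherent. Lemma \ref{perm-lem} and Theorem \ref{layers-thm} now give the following.

\begin{cor}\label{suff-cor}
The constant $t$-structure exists over all $S$ in each of the following cases:

\noindent (i) $\CC$ has a Serre subcategory $\NN$ with $\NN$ and $\CC/\NN$ Noetherian;

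\noindent (ii) $\CC$ admits a faithful exact functor to a finite product of Serre quotients of hearts of close to Noetherian bounded $t$-structures on schemes of finite type.
\end{cor}

\subsection{Uncountable ground fields}

\begin{defi}
A bounded $t$-structure on $D(X)$ is {\it countably generated} if $D_{qc}^{\le0}(X)=\pra[[\GG]]$ for a countable set $\GG\sub D^{\le0}(X)$.
\end{defi}

For example, this holds if $D^{\le0}(X)$ is the closure of a countable set under $[1]$, extensions and direct summands. We study such $t$-structures by descent to a countable subfield. This device is familiar in ring theory (see e.g.\ \cite{Be}).

\begin{lem}\label{descent-lem}
Suppose that countably many objects and morphisms of $D(X)$ are given. Then there are a countable subfield $k_0\sub k$, a model $X_0$ of $X$ over $k_0$, and a bounded $t$-structure on $D(X_0)$ with the following properties. The given data come from $D(X_0)$, and $E\in D^{[a,b]}(X_0)$ iff $E\otimes_{k_0}k\in D^{[a,b]}(X)$.
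\end{lem}

\begin{proof}
Choose a countable subfield $k_1$ over which $X$ and the given data are defined. Over a countable field $k_n$ there are only countably many bounded coherent complexes $E$, up to isomorphism. So all the morphisms $\tau^{\le0}(E\otimes k)\to E\otimes k$ are defined over some countable subfield $k_{n+1}\supset k_n$.

Set $k_0=\cup_{n\ge1}k_n$, and define $D^{[a,b]}(X_0)$ as in the statement. Truncation triangles exist by construction. Orthogonality holds because $\Hom$ commutes with field extensions.
\end{proof}

\begin{thm}\label{count-thm}
Assume that $k$ is uncountable.

\noindent (i) For a countably generated bounded $t$-structure on $D(X)$, the constant $t$-structure exists over all $S$.

\noindent (ii) For an arbitrary bounded $t$-structure, the constant $t$-structure exists over all $S$ iff the following holds: every countable subset of $D^{\le0}(X)$ is contained in the aisle $\UU$ of a countably generated bounded $t$-structure with $\UU\sub D^{\le0}(X)$.
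\end{thm}

\begin{proof}
By Theorem \ref{main-thm}, existence over all $S$ means that $\CC$ is stably coherent. Given a countable set $\GG\sub D^{\le0}(X)$, apply Lemma \ref{descent-lem}, and let $\CC_0$ be the heart in $D(X_0)$. Now apply section \ref{affine-sec} to $X_0$ and the $k_0$-algebra $R=k$. We get a $t$-structure on $D_{qc}(X)$ whose aisle $\wt\UU$ is generated by the countably many pull-backs of objects of $D^{\le0}(X_0)$. It satisfies
$$\pra[[\GG]]\sub\wt\UU\sub D_{qc}^{\le0}(X).$$

(i) If $\GG$ generates the given $t$-structure then these inclusions are equalities. So the new $t$-structure restricts to $D(X)$. By Proposition \ref{affine-prop}, $\CC_0$ is coherent over $k$ and $\CC\simeq(\CC_0)_k$. Since $k$ is uncountable, it has infinite transcendence degree over $k_0$. By Corollary \ref{field-cor}, first $\CC_0$ and then $\CC$ is stably coherent.

(ii) Let $\CC$ be stably coherent. The functor $\CC_0\to\CC$ is faithful and exact, so $\CC_0$ is stably coherent, and hence coherent over $k$. By Proposition \ref{affine-prop} we can take $\UU=\wt\UU\cap D(X)$.

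Conversely, assume that the condition holds, and let $f$ be a morphism of free $k[t_1,\ldots,t_r]$-modules over $\CC$. Apply Lemma \ref{descent-lem} to the coefficients of $f$. Choose $\UU$ containing the pull-backs of all objects of the resulting heart $\CC_0$, and let $\CC'$ be the heart corresponding to $\UU$. Since $\UU\sub D^{\le0}(X)$, these pull-backs are right orthogonal to $\UU[1]$, so they lie in $\CC'$. This gives a faithful exact functor $\CC_0\to\CC'$.

By (i) and Lemma \ref{perm-lem}(i), $\CC_0$ is stably coherent. Thus the kernel of $f$ computed over $\CC_0$ is finitely generated. Its image under $\Ind\CC_0\to\Ind\CC$ is the kernel of $f$ over $\CC$, which is therefore finitely generated.
\end{proof}

The next result shows that part (i) includes the Noetherian case. It follows that (i) also applies to every bounded $t$-structure whose aisle is the union of a sequence of Noetherian bounded aisles.

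\begin{prop}
Every bounded $t$-structure on $D(X)$ with Noetherian heart is countably generated.
\end{prop}

\begin{proof}
Choose a model $X_0$ of $X$ over a countable subfield $k_0$. Let $\GG$ consist of the objects $\tau^{\le0}(E\otimes_{k_0}k)$ with $E\in D(X_0)$. We show that every $F_0\in D^{\le0}(X)$ lies in $\pra[[\GG]]$.

Write $F_0=F_K\otimes_Kk$, where $K\sub k$ is a finitely generated extension of $k_0$. Set $R=K\otimes_{k_0}k$, a localization of a finitely generated $k$-algebra. Let $\mm$ be the kernel of the multiplication $R\to k$, and let $i:X\to X_R$ be the corresponding embedding. Then $F=F_K\otimes_KR\in D(X_R)$ satisfies $i^*F=F_0$.

The object $p_*F$ is a filtered colimit of objects $E\otimes_{k_0}k$ with $E\in D(X_0)$. So $p_*\tau^{\le0}F\in\pra[[\GG]]$ by Lemma \ref{qc-lem}(ii). Resolving $R/\mm$ by free $R$-modules we deduce that $i^*\tau^{\le0}F\in\pra[[\GG]]$. It remains to show that $i^*H^nF=0$ for all $n\ge1$.

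We use descending induction on $n$. If the claim holds in degrees $>n$ then $F_0=i^*\tau^{\le n}F$. So the module $M=H^nF$ satisfies $M/\mm M=H^nF_0=0$. It is finitely generated by Proposition \ref{affine-prop}. Hilbert's basis theorem for the Rees module gives the Artin--Rees lemma. Hence every submodule $V\sub M^{\oplus m}$ satisfies $V=V\cap\mm^lM^{\oplus m}\sub\mm V$ for large $l$.

Using a resolution of $R/\mm$ by free modules of finite rank, we see that the cohomology objects of $i^*M$ are subquotients of modules $M^{\oplus m}$. They are killed by $\mm$, so they vanish. By Lemma \ref{qc-lem}(i) this implies $i^*M=0$.
\end{proof}

\begin{ex}
Let $A$ be a complex abelian variety and $\beta\in\operatorname{NS}(A)_{\mathbb R}$. Polishchuk \cite{P2} defines a subcategory $\UU_\beta\sub D(A)$, conjectures that it is an aisle, and proves for $\dim A=2$ that it gives a bounded $t$-structure. It is a countable union of aisles, each generated by countably many semihomogeneous bundles (see \cite[sec.~3.1 and the proof of Proposition 2.1]{P2}). So in any dimension, whenever $\UU_\beta$ is the aisle of a bounded $t$-structure, the constant $t$-structure exists over all $S$.
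\end{ex}

\subsection{Weakly constant $t$-structures}

We now show that the coherence condition is not an artifact of formula \eqref{const-eq}. Let $s\in S$ be a smooth $k$-point, and let $i:X=X\times s\to X\times S$ be the embedding.

\begin{defi}
A $t$-structure on $D(X\times S)$ is {\it weakly constant} (at $s$) if the functors $p^*:D(X)\to D(X\times S)$ and $i^*:D(X\times S)\to D(X)$ are right $t$-exact.
\end{defi}

When the constant $t$-structure exists, it is weakly constant, by section \ref{affine-sec}.

\begin{thm}\label{weak-thm}
Let $S$ be affine, and let $s\in S$ be a smooth $k$-point with $\dim_sS=r+1$. If $D(X\times S)$ has a weakly constant $t$-structure then $\CC$ is $r$-coherent.
\end{thm}

\begin{proof}
Let $S=\Spec R$, and let $\mm$ be the ideal of $s$. Map the graded ring $P=k[t_0,\ldots,t_r]$ to $R$ by choosing local parameters in $\mm$. Then $P/P_{\ge n}\simeq R/\mm^n$ for all $n$.

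Let $f'$ be a morphism of free $k[t_1,\ldots,t_r]$-modules, of degree $\le e$. Let $f:A_P\to B_P$ be its homogenization of degree $e$, with graded kernel $M=\oplus_jM_j$. Setting $t_0=1$ identifies $M_j\in\CC$ with the part of degree $\le j$ of $\ker f'$. So it is enough to show that
$$G_j=M_j/(t_0M_{j-1}+\ldots+t_rM_{j-1})$$
vanishes for large $j$.

Extend $f$ to $R$, and define $F\in D(X_R)$ by the exact triangle $F\to p^*A\to p^*B\to F[1]$. The symbols $H^n$ will still refer to the $t$-structure of section \ref{affine-sec}. Thus $M'=H^0F$ is the kernel of $A_R\to B_R$, and there is a natural $P$-linear map $M\to M'$.

Let $T\to F\to T'$ be the truncation triangle for the weakly constant $t$-structure, with $T$ in degrees $\le0$ and $T'$ in degrees $\ge1$. Our assumptions say that
$$T'\in D_{qc}^{\ge1}(X_R),\qquad i^*T\in D^{\le0}(X).$$
By the first property, $M'\to F$ lifts to a morphism $\alpha:M'\to T$.

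Fix $j$, take $n>j+e$, and set $F_n=F\otimes_RR/\mm^n$. Then $H^0F_n$ and $H^1F_n$ are the kernel and the cokernel of
$$A\otimes P/P_{\ge n}\to B\otimes P/P_{\ge n}.$$
The grading gives a finite filtration of $H^1F_n$ with quotients $i_*C$, where $C\in\CC$. By the second property, $\Hom(T,i_*C[-1])=0$. Hence the composition $T\to F\to F_n$ lifts to a morphism $\beta:T\to H^0F_n$. The map $\beta\alpha:M'\to H^0F_n$ is the reduction modulo $\mm^n$, since the two maps agree after composing with $H^0F_n\to F_n$.

The graded module $H^0F_n$ coincides with $M$ in degrees $\le j$, so it has a projection onto $i_*G_j$. Composing it with $\beta$ and using adjunction we get a morphism $i^*T\to G_j$. Set $W=H^0(i^*T)\in\CC$. We have constructed morphisms
$$\oplus_lG_l=M/P_{\ge1}M\longrightarrow M'/\mm M'\xrightarrow{\ H^0i^*\alpha\ }W\longrightarrow G_j,$$
whose composition is the projection to $G_j$. The first two arrows do not depend on $j$. Therefore, for every $q$ the sheaf $\oplus_lH^q_{st}(G_l)$ embeds into $H^q_{st}(W)$. Since $W$ is a bounded coherent complex, almost all $G_l$ vanish.
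\end{proof}

\begin{cor}
For a bounded $t$-structure on $D(X)$ the following are equivalent:

\noindent (a) its heart is stably coherent;

\noindent (b) the constant $t$-structure exists over all $S$;

\noindent (c) for every $n$ there is a $t$-structure on $D(X\times\A^n)$ that is weakly constant at $0$.
\end{cor}

\section{Examples and counterexamples}

\subsection{Perverse $t$-structures}

For a point $x\in X$ let $\ov x$ be its closure and $\dim x=\dim\ov x$. By a {\it perversity} we mean an integer-valued function $w$ on $X$ such that
$$w(x)\le w(x')\le w(x)+\dim x-\dim x'\quad\text{for }x'\in\ov x.$$
It suffices to check this when $\dim x-\dim x'=1$. By the theorem of Deligne and Bezrukavnikov (see \cite[sec.~3]{AB}), there is a bounded $t$-structure on $D(X)$ with the aisle
$$D^{w,\le0}(X)=\{F\in D(X)\ |\ H^j_{st}(F)_x=0\text{ for }j>w(x)\}.$$
The following lemma is a variant of the known necessity of the upper bound on $w(x')$ (see \cite{Ka}, \cite{AJSa}).

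\begin{lem}\label{cousin-lem}
Let $Y$ be a Noetherian scheme, and let $Z'\sub Z\sub Y$ be integral closed subschemes with $Z'$ of codimension $1$ in $Z$. Let $z$ be the generic point of $Z$. Then no aisle $\UU\sub D(Y)$ has both of the following properties:

\noindent (a) $G[-1]\in\UU$ for every coherent sheaf $G$ on $Z'$;

\noindent (b) $H^j_{st}(E)_z=0$ for all $E\in\UU$ and $j\ge0$.
\end{lem}

\begin{proof}
Suppose that $\UU$ is such an aisle. Let $\phi:E\to\OO_Z$ be the truncation morphism, with $E\in\UU$. Let $z'$ be the generic point of $Z'$, and let $A=\OO_{Z,z'}$. By (b) we have $\phi_z=0$. So $\phi_{z'}$ is killed by an element $a\in\OO_{Y,z'}$ with nonzero image in $A$.

Choose a nonzero nonunit $c\in A$. Let $\iota:Z\setminus Z'\to Z$ be the inclusion. The stalk of the sheaf $\iota_*\OO$ (underived) at $z'$ is the fraction field of $A$. So there is a coherent sheaf $\LL$ with $\OO_Z\sub\LL\sub\iota_*\OO$ and $(ac)^{-1}\in\LL_{z'}$.

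The sheaf $G=\LL/\OO_Z$ is supported on $Z'$, so $G[-1]\in\UU$ by (a). Hence the connecting morphism $G[-1]\to\OO_Z$ factors through $\phi$, and its stalk at $z'$ is killed by $a$. This means that $a:A\to A$ extends to $\LL_{z'}$, i.e., $a\LL_{z'}\sub A$. Thus $c^{-1}\in A$, a contradiction.
\end{proof}

\begin{thm}\label{perv-thm}
For the $t$-structure associated with a perversity $w$, the constant $t$-structure exists over bases of dimension $r$ iff
\begin{equation}\label{perv-eq}
w(x')\le w(x)+1\quad\text{whenever }x'\in\ov x\text{ and }\dim x-\dim x'\le r+1.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{main-thm} we may take the base $\A^r$. Set $Y=X\times\A^r$ and $q=w\circ p$.

A bounded object $F\in D_{qc}(X)$ lies in $D_{qc}^{\le0}(X)$ iff $H^j_{st}(F)_x=0$ for $j>w(x)$. Indeed, this condition is stable under $[1]$, extensions and coproducts, so it is necessary. It is sufficient because each $H^j_{st}(F)$ is the directed union of its coherent subsheaves. Since $w$ is monotone, it follows that
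$$D^{\le0}(Y)=\{F\in D(Y)\ |\ H^j_{st}(F)_z=0\text{ for }j>q(z)\}.$$

Assume \eqref{perv-eq}. If $z'\in\ov z$ and $\dim z=\dim z'+1$, then
$$\dim p(z)\le\dim z'+1\le\dim p(z')+r+1.$$
So $q(z)\le q(z')\le q(z)+1$. Thus $q$ is a perversity and $D^{\le0}(Y)$ is an aisle. This aisle contains $p^*D^{\le0}(X)$, so its right orthogonal lies in $D_{qc}^{\ge1}(Y)$. Hence the $t$-structure on $D_{qc}(Y)$ restricts to $D(Y)$.

Now suppose that $x'\in\ov x$, $c=\dim x-\dim x'\le r+1$ and $w(x')\ge w(x)+2$. Let $a_1,\ldots,a_c$ be a system of parameters of the local domain $A=\OO_{\ov x,x'}$. The domain $B=A[a_2/a_1,\ldots,a_c/a_1]$ is a quotient of $A[t_1,\ldots,t_r]$. By analytic independence of parameters, $a_1$ is not a unit in $B$. A minimal prime over $a_1B$ has height $1$ and contains all the $a_j$, so it lies over the maximal ideal of $A$.

The zero ideal and this prime give points $z,z'\in Y$ over $x,x'$, with $\ov{z'}$ of codimension $1$ in $\ov z$. The subcategory $D^{\le0}(Y)[w(x)+1]$ has properties (a) and (b) of Lemma \ref{cousin-lem} for $Z=\ov z$ and $Z'=\ov{z'}$. So it is not an aisle.
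\end{proof}

\begin{exs}
1. Let $X$ be integral of dimension $n\ge2$, for instance $X=\P^n$. Set $w=0$ at the generic point, $w=2$ at closed points, and $w=1$ elsewhere. Then the constant $t$-structure exists over $S$ iff $\dim S\le n-2$. This $t$-structure is obtained from the standard one by two tilts, through the perversity $\min(w,1)$. So one tilt in \cite[Theorem 3.3.6]{P} cannot be replaced by two.

Over a countable field every bounded $t$-structure is countably generated, so the assumption on $k$ in Theorem \ref{count-thm}(i) is needed. For $X=\P^2$ the heart is equivalent to $\Coh(\P^2)^{op}$, by duality. The filtration by dimension of support has three layers of finite length, so Theorem \ref{layers-thm} does not extend to three layers.

2. For the middle perversity $w(x)=\lfloor\codim(x)/2\rfloor$ on an integral $X$, the constant $t$-structure exists over all curves. If $\dim X\ge4$ it exists over no surface, so this $t$-structure is not close to Noetherian.

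3. Let $X=L_1\cup L_2\sub\A^2$ be the union of the coordinate axes, and let $y\in L_2\setminus L_1$ be a $k$-point. Set $w(y)=2$, $w=1$ on the rest of $L_2$, and $w=0$ elsewhere. The $t$-structure is generated by $\OO_X$, $\OO_{L_2}[-1]$ and $\OO_y[-2]$. It also satisfies Corollary \ref{suff-cor}(i), with $\NN$ the objects of finite support.

This $t$-structure is not close to Noetherian. Indeed, since $X$ is affine, every bounded $t$-structure on $D(X)$ comes from a perversity $w'$ (see \cite[sec.~6]{AJSa}). Suppose $w'$ jumps at a closed point of $L_j$. Then the equation of this point is a surjective noninjective endomorphism of the shift of $\OO_{L_j}$ lying in the heart. So only constant $w'$ give Noetherian hearts, whereas $w$ takes three values.
\end{exs}

Even over curves, a weakly constant $t$-structure need not exist.

\begin{prop}
Let $X=\P^2$, with coordinates $(l:u:v)$. Let $w$ be $0$ at the generic points of $X$ and of the line $L=\{l=0\}$, $2$ at $x=(1:0:0)$, and $1$ elsewhere. Then there is no weakly constant $t$-structure on $D(X\times S)$, for any smooth connected affine $S$ of positive dimension and any $k$-point $s\in S$.
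\end{prop}

\begin{proof}
By Theorems \ref{perv-thm} and \ref{main-thm}, the heart is not $1$-coherent. So for $\dim S\ge2$ the assertion follows from Theorem \ref{weak-thm}.

Let $S$ be a curve, and let $t\neq0$ be a function vanishing at $s$. The family of conics $Z=\{lu+tv^2=0\}\sub X\times S$ is an integral surface containing $L\times s$ and $Z'=x\times S$. Suppose that $\UU$ is the part in degrees $\le-1$ of a weakly constant $t$-structure.

We have $\OO_{Z'}[-1]=p^*\OO_x[-1]\in\UU$. Coherent sheaves on $S$ have finite projective resolutions, so $\UU$ has property (a) of Lemma \ref{cousin-lem}. For $E\in\UU$, the stalk of $i^*E$ at the generic point of $L$ has no cohomology in degrees $\ge0$. By Nakayama's lemma, the same holds for $E$ at the generic point of $L\times s$, and hence at that of $Z$. So $\UU$ also has property (b), a contradiction.
\end{proof}

\begin{rem}
The conclusion of Theorem \ref{weak-thm} cannot be improved to $(r+1)$-coherence. The heart for $w=\codim$ on $\P^2$ is not $1$-coherent. However, the codimension of a point in its fiber over $\A^1$ is a perversity on $\P^2\times\A^1$, and it defines a weakly constant $t$-structure.
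\end{rem}

\subsection{$t$-structures that are far from Noetherian ones}

Let $X$ be the blow-up of $\P^2_\C$ at ten general points. Krah \cite{Kr} constructed an exceptional collection of line bundles $E_1,\ldots,E_{13}$ with $\Hom(E_j,E_l)=0$ for $j\neq l$. It generates a subcategory $\EE$ with $D(X)=\langle\EE,\PP\rangle$, where $\PP\neq0$ is admissible and $K_0(\PP)=0$. By a theorem of Y.~Liu \cite{L}, such a category $\PP$ has no bounded $t$-structure with Noetherian heart.

Kuznetsov, S.~Liu and Perry \cite{KLP} obtained a bounded $t$-structure on $\PP$ by tilting the standard one and projecting. The first two paragraphs of the proof below follow their idea.

\begin{thm}\label{far-thm}
For every $d\ge1$ there is a bounded $t$-structure on $D(X)$ with the following two properties. The constant $t$-structure exists over all $S$, and $D^{[-d,d]}(X)$ contains no Noetherian heart of a bounded $t$-structure on $D(X)$.
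\end{thm}

\begin{proof}
The sheaves $F$ with $\Hom(F,E_j)=0$ for all $j$ form the torsion class of a torsion pair $(\TT,\FF)$ in $\Coh X$. Let $\BB$ be the tilted heart, which has the torsion pair $(\FF,\TT[-1])$. We claim that each $E_j\in\FF$ is simple in $\BB$. Indeed, a nonzero quotient $Q$ of $E_j$ in $\BB$ lies in $\FF$, so it has a nonzero morphism to some $E_l$. The composition $E_j\to Q\to E_l$ is nonzero, hence an isomorphism, and so $Q=E_j$.

Therefore the iterated extensions of the $E_j$ form a Serre subcategory $\BB_0\sub\BB$. The category $\EE$ consists of the objects with cohomology in $\BB_0$, so it has a bounded $t$-structure with heart $\BB_0$. Since $\BB_0$ is a Serre subcategory, the quotient $D(X)/\EE\simeq\PP$ has a bounded $t$-structure with heart $\BB/\BB_0$ (see \cite[Proposition 2.20]{AGH}).

Applying the left adjoint of $\PP\to D(X)$ to the finitely many objects $E_j$, we find $c$ such that
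\begin{equation}\label{gap-eq}
\Hom(\EE^{\le0},\PP^{>c})=0.
\end{equation}
Fix $m>c+2d+1$. Every $F\in D(X)$ fits into a functorial triangle $\rho F\to F\to\lambda F$ with $\rho F\in\PP$ and $\lambda F\in\EE$. By \cite[Lemma 3.1.1]{P}, the extension closure of $\EE^{\le-m}$ and $\PP^{\le0}$ is an aisle. Computing its right orthogonal by means of \eqref{gap-eq}, we find that
$$D^{[a,b]}(X)=\{F\ |\ \rho F\in\PP^{[a,b]},\ \lambda F\in\EE^{[a-m,b-m]}\}.$$
In particular, this $t$-structure is bounded.

By \eqref{gap-eq} and the choice of $m$, every $F\in D^{[-d,d]}(X)$ splits as $\rho F\oplus\lambda F$. For the same reason, and by semiorthogonality, there are no nonzero morphisms in either direction between objects of $\EE$ and of $\PP$ that lie in $D^{[-d,d]}(X)$. So every heart $\cA\sub D^{[-d,d]}(X)$ is the product of $\cA\cap\EE$ and $\cA\cap\PP$.

In particular, the heart of our $t$-structure is equivalent to $\BB_0\times\BB/\BB_0$. By Corollary \ref{suff-cor}(ii), the constant $t$-structure exists over all $S$.

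Finally, suppose that $\cA\sub D^{[-d,d]}(X)$ is a Noetherian heart of a bounded $t$-structure. For $F\in\PP$, apply $\rho$ to the filtration of $F$ by its truncations with respect to $\cA$. We get a filtration of $F$ whose successive factors are decreasing shifts of objects of $\cA\cap\PP$. By \cite[Lemma 3.2]{Br}, $\cA\cap\PP$ is the heart of a bounded $t$-structure on $\PP$. It is Noetherian, being a direct factor of $\cA$. This contradicts \cite{L}.
\end{proof}

\end{document}
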